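\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\def\dR{{}^{*}\!R}
\def\cG{\mathcal{G}}
\def\cC{\mathcal{C}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}

\title{{\bf Lifting The Solutions Of Chern-Simons Modified Gravity To Effective String Theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Near any point where the axion gradient is non-null, every analytic solution of dynamical Chern-Simons gravity is proved to be a limit of exact solutions of the first order heterotic field equations with a heavy dilaton. Analytic solutions of the Jackiw-Pi model are limits of exact axi-dilaton solutions near such a point if the magnetic Weyl tensor relative to the gradient is non-zero. This condition cannot be dropped.
\end{abstract}

\section{Introduction}

\noindent The Chern-Simons modification of general relativity due to Jackiw and Pi \cite{jp} couples a scalar $\theta$ to the Pontryagin density. In its dynamical version \cite{smith,ay} the scalar also has a kinetic term. Both versions are commonly motivated by string theory. Adak and Dereli \cite{ad} recovered their field equations from an axi-dilaton action by holding the dilaton constant. The dilaton equation then forces $d\theta$ to have constant norm, a condition that belongs to neither version. Cano and Ruip\'erez \cite{cr} later derived the $D=4$ heterotic action at first order in $\alpha'$ and observed that neither scalar can be truncated. Cano and David \cite{cd} reached dynamical Chern-Simons gravity by giving the dilaton a mass and neglecting it as a first approximation. Yunes and Pretorius \cite{yp} cautioned that removing the kinetic term from the action cannot be expected to turn dynamical solutions into Jackiw-Pi solutions. The decoupling of a heavy field was justified rigorously for a scalar model in flat space-time by Reall and Warnick \cite{rw}. That model is hyperbolic, whereas Delsate, Hilditch and Witek \cite{dhw} gave evidence that dynamical Chern-Simons gravity has no well-posed initial value problem.

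These works leave open whether a given Chern-Simons space-time is close to any solution of the string equations. Here we let the dilaton vary and construct such solutions locally, with no assumption of symmetry or of weak coupling. For the dynamical theory the construction applies to every analytic solution with non-null $d\theta$. For the Jackiw-Pi model it needs one open condition on the Weyl tensor, and we prove that there are solutions violating this condition which cannot be approximated at all.

\section{Axi-Dilaton Field Equations}

\noindent We work in the Einstein frame, with signature $(-+++)$ and Lagrangian
\begin{equation}
 {\cal L}=R-\omega(\nabla\phi)^2-\kappa Z(\phi)(\nabla\theta)^2-2V(\phi,\theta)+\tfrac14\big(\theta P+f(\phi)\cG\big). \label{L}
\end{equation}
Here $\omega>0$ and $\kappa$ are constants, $Z>0$ and $Z(0)=1$. The functions $Z,V,f$ are analytic unless stated otherwise. The Pontryagin and Gauss-Bonnet densities are $P=\dR^{abcd}R_{abcd}$ and $\cG=\Pi^{abcd}R_{abcd}$, where
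\[
 \dR^{abcd}=\tfrac12\varepsilon^{cdef}R^{ab}{}_{ef},\qquad
 \Pi^{ab}{}_{cd}=\tfrac14\delta^{abef}_{cdgh}R^{gh}{}_{ef}.
\]
These tensors have the traces $g_{ab}\dR^{acbd}=0$ and $g_{ab}\Pi^{acbd}=-G^{cd}$. We write $v=d\theta$. The variations of $g$, $\theta$ and $\phi$ set to zero, respectively,
\begin{align}
 E_{ab}&=G_{ab}+C_{ab}+\Pi_{acbd}\nabla^c\nabla^d f-\omega\, t_{ab}[\phi]-\kappa Z\,t_{ab}[\theta]+Vg_{ab}, \label{Eg}\\
 E_\theta&=2\kappa\nabla^a(Zv_a)-2V_\theta+\tfrac14P, \label{Et}\\
 E_\phi&=2\omega\Box\phi-\kappa Z'v^2-2V_\phi+\tfrac14f'\cG, \label{Ep}
\end{align}
where $t_{ab}[\phi]=\nabla_a\phi\nabla_b\phi-\frac12g_{ab}(\nabla\phi)^2$ and
\[
 C^{ab}=\tfrac12\nabla_c\big[v_d\,(\dR^{acbd}+\dR^{bcad})\big].
\]
Diffeomorphism invariance gives the identity
\begin{equation}
 2\nabla^aE_{ab}+E_\theta\nabla_b\theta+E_\phi\nabla_b\phi=0. \label{noether}
\end{equation}
The \emph{Chern-Simons equations} are $E_{ab}=E_\theta=0$ with $\phi\equiv0$, the dilaton equation being omitted. They describe the dynamical theory if $\kappa\neq0$, and the Jackiw-Pi model if $\kappa=V=0$.

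\bigskip

\noindent Two string actions have the form (\ref{L}). Up to an exact form, that of Ref.~\cite{ad} has the Lagrangian 4-form
\[
 e^{-\phi}\big(R*\!1-\alpha\, d\phi\wedge*d\phi+\beta H\wedge*H+\lambda*\!1\big)+\mu\,(dH-\epsilon R_{ab}\wedge R^{ab}).
\]
We eliminate $H$ through its equation $2\beta e^{-\phi}*\!H=-d\mu$ and write the string metric as $e^\phi g$. With $\theta=\pm2\epsilon\mu$, the sign depending on orientation, we find
\begin{equation}
 \omega=\alpha+\tfrac32,\quad \kappa=-\frac1{16\epsilon^2\beta},\quad Z=e^{2\phi},\quad V=-\tfrac12\lambda e^\phi,\quad f=0. \label{AD}
\end{equation}
The heterotic action of Ref.~\cite{cr} is, after a rescaling of the axion,
\begin{equation}
 \omega=\tfrac12,\quad \kappa=\frac{2}{\alpha'^2},\quad Z=e^{2\phi},\quad V=0,\quad f=\tfrac12\alpha' e^{-\phi}. \label{het}
\end{equation}
For the couplings (\ref{AD}) and a constant dilaton, $E_\phi=0$ reads $2\kappa e^{\phi}v^2=\lambda$. Hence every solution reached by the truncation of Ref.~\cite{ad}, and every $C^1$ limit of such solutions, obeys
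\begin{equation}
 v^2=\mbox{constant}. \label{eik}
\end{equation}
Our main claim is that this restriction disappears once the dilaton is allowed to vary slightly. To state it we define
\[
 B^{cd}=v_av_b\,\dR^{a(c|b|d)}.
\]
The Ricci tensor does not contribute to it, so $B^{cd}$ is the magnetic part of the Weyl tensor relative to $v$.

\bigskip

\noindent{\bf Theorem 1.} {\it Let $(g_0,\theta_0)$ be a real analytic solution of the Chern-Simons equations near a point $p$ where $v^2\neq0$. In each case below, the equations $E_{ab}=E_\theta=E_\phi=0$ have exact real analytic solutions, on a fixed neighbourhood of $p$, that converge uniformly with all derivatives to $(g_0,\theta_0,0)$.

\smallskip
\noindent(i) Suppose $\kappa\neq0$ or $B^{cd}(p)\neq0$. Take any couplings in (\ref{L}) that give these Chern-Simons equations, add to $V$ an analytic potential $m^2W(\phi)$ with $W=\frac12\phi^2+O(\phi^3)$, and let $m\to\infty$. The error is $O(m^{-2})$. This includes the heterotic couplings (\ref{het}) at any fixed $\alpha'$.

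\smallskip
\noindent(ii) Suppose $\kappa=V=0$ and $B^{cd}(p)\neq0$. Take the couplings (\ref{AD}) with any fixed $\alpha>-\frac32$ and with $\epsilon\beta=1$, and let $\beta,\lambda\to0$. The solutions are analytic in $(\beta,\lambda)$.

\smallskip
\noindent(iii) Suppose $\kappa=-1/(16\epsilon^2\beta)$ and $V(0,\theta)=-\lambda/2$. Take the couplings (\ref{AD}) with $\beta,\epsilon,\lambda$ fixed, and let $\alpha\to\infty$.

\smallskip
\noindent In case (ii), $(g_0,\theta_0)$ is also the limit as $\kappa\to0$ of a family of solutions of dynamical Chern-Simons gravity, analytic in $\kappa$.}

\bigskip

\noindent The Minkowski metric $\eta$ has $B^{cd}=0$ and solves the Jackiw-Pi equations with an arbitrary $\theta$. It shows that the condition in (ii) cannot be omitted, however the couplings are chosen.

\bigskip

\noindent{\bf Theorem 2.} {\it There is a non-zero polynomial ${\cal P}$ in the derivatives of $\theta$ of order at most $100$ at the origin with the following property. Let $(g_j,\theta_j,\phi_j)$ be smooth solutions of theories (\ref{L}) with any $\omega_j>0$, $\kappa_j\neq0$ and smooth $Z_j>0$, $V_j$, $f_j$. Suppose that $(g_j,\theta_j)\to(\eta,\theta)$ in $C^\infty$ near the origin, and that $\nabla\nabla f_j(\phi_j)\to0$ at the origin. Then ${\cal P}$ vanishes on $\theta$.}

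\bigskip

\noindent The hypothesis on $f_j$ is empty for (\ref{AD}). It is also empty for dynamical Chern-Simons gravity, which is covered by taking $Z=1$, $f=\phi=0$ and $V=V(\theta)$. Thus flat space-time with a generic polynomial $\theta$ of degree $100$ is a Jackiw-Pi solution that is not a limit of solutions of either theory. Both theorems rest on a determinant that we compute next.

\section{Characteristic Determinant}

\noindent The only third derivatives in the field equations are those of the metric in $C_{ab}$. From the symmetries of $\dR$ we have
\[
 g_{ab}C^{ab}=0,\qquad v_av_bC^{ab}=B^{cd}\nabla_cv_d .
\]
Therefore the four expressions
\[
 F_2=(v^av^bE_{ab},\ g^{ab}E_{ab},\ -E_\theta,\ -E_\phi)
\]
are of second order. A corresponding degeneracy, and a component of $B^{cd}$ as a denominator, appear in the Hamiltonian analysis of Crisostomi et al \cite{cncl}. We treat the system as one of mixed order, in the manner of Douglis and Nirenberg \cite{dn}.

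We linearize about arbitrary fields and denote the perturbation of $(g,\theta,\phi)$ by $(h,\vartheta,\chi)$. We keep the highest derivatives in each equation and replace $\partial_a$ by a covector $\xi_a$. Then
\begin{equation}
 \delta R_{abcd}=-\tfrac12(\xi_a\xi_ch_{bd}+\xi_b\xi_dh_{ac}-\xi_a\xi_dh_{bc}-\xi_b\xi_ch_{ad}), \label{dR}
\end{equation}
which vanishes on the gauge modes $h_{ab}=\xi_{(a}X_{b)}$. We assume that
\[
 q=\xi^2\neq0,\qquad \Delta=\xi^2v^2-(\xi\cdot v)^2\neq0,
\]
and use a gauge mode to make $h$ transverse to $\xi$. The projection $n$ of $v$ orthogonal to $\xi$ is non-null, and the 2-plane $\Sigma$ orthogonal to $\xi$ and $v$ has a non-degenerate metric $g_\Sigma$. The transverse symmetric tensors split as
\[
 \cN\oplus\mbox{span}\{n\otimes n,\ g_\Sigma\}.
\]
The 4-dimensional space $\cN$ is spanned by the tensors $n_{(a}e_{b)}$ with $e\in\Sigma$ and the trace-free symmetric tensors on $\Sigma$.

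By (\ref{dR}), the third order symbol of $E_{ab}$ is the commutator
\begin{equation}
 \cC(\xi)h=\tfrac14\,q\,[J,h],\qquad J^{ab}=\varepsilon^{acdb}v_c\xi_d . \label{C3}
\end{equation}
Here $J$ is a non-zero generator of the rotations or boosts of $\Sigma$. So $\cC(\xi)$ is invertible on $\cN$ and annihilates $n\otimes n$ and $g_\Sigma$. Modulo gauge modes its kernel consists of the tensors $h=\sigma_1\,v\otimes v+\sigma_2\,g$.

It remains to evaluate the symbol of $F_2$ on this kernel. We introduce the totally symmetric form
\[
 \langle h_1,h_2,h_3,h_4\rangle=\tfrac12\delta^{abcd}_{efgh}\,(h_1)^e_a(h_2)^f_b(h_3)^g_c(h_4)^h_d
\]
and the tensor $T=g-\nabla\nabla f$. The first and third terms of (\ref{Eg}) add up to $-\Pi_{acbd}T^{cd}$. By (\ref{dR}), their variation with $h$, contracted with a symmetric tensor $h'$, is $\langle h',h,\xi\otimes\xi,T\rangle$. This vanishes for $h=h'=v\otimes v$.

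Next, $\delta B^{cd}=0$ on the kernel. Indeed $h=g$ does not change the Weyl tensor, while $h=v\otimes v$ gives a curvature proportional to $(\xi\wedge v)\otimes(\xi\wedge v)$, and $v$ annihilates the dual of $\xi\wedge v$. Finally,
\[
 \tfrac14\delta P=-\dR^{acbd}\xi_c\xi_dh_{ab},\qquad \tfrac14\delta\cG=-\Pi^{acbd}\xi_c\xi_dh_{ab}.
\]
We define five quadratic forms in $\xi$:
\begin{gather*}
 \Delta_T=\langle v\otimes v,g,\xi\otimes\xi,T\rangle,\qquad Q=\langle g,g,\xi\otimes\xi,T\rangle,\qquad B=B^{cd}\xi_c\xi_d,\\
 A=f'\,\Pi^{acbd}v_av_b\xi_c\xi_d,\qquad \Gamma=-f'\,G^{cd}\xi_c\xi_d .
\end{gather*}
For $T=g$ the first two are $\Delta$ and $3q$. The symbol of $F_2$ acts on $(\sigma_1,\sigma_2,\vartheta,\chi)$ by the matrix
\[
 \begin{pmatrix}
 0&\Delta_T&B&A\\ \Delta_T&Q&0&\Gamma\\ B&0&-2\kappa Zq&0\\ A&\Gamma&0&-2\omega q
 \end{pmatrix}.
\]
Its determinant and its leading $3\times3$ minor are
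\begin{align}
 D&=B^2(2\omega qQ+\Gamma^2)+2\kappa Zq\,(QA^2-2\Gamma A\Delta_T-2\omega q\Delta_T^2), \label{D}\\
 D_0&=2\kappa Zq\,\Delta_T^2-QB^2. \label{D0}
\end{align}
Let $S(\xi)$ be the $8\times8$ map that sends $(h,\vartheta,\chi)$, with $h$ transverse, to $\cC(\xi)h\in\cN$ together with the symbol of $F_2$. It is block triangular, so it is invertible exactly when $D(\xi)\neq0$. The $7\times7$ map obtained by deleting $\chi$ and $E_\phi$ is invertible exactly when $D_0(\xi)\neq0$.

\bigskip

\noindent{\bf Lemma 1.} {\it Suppose that $\Delta_T$ has rank 3 and $v^2Q(v)>0$. If $\kappa\neq0$ or $B^{cd}\neq0$, then neither $D$ nor $D_0$ is the zero polynomial in $\xi$.}

\medskip

\noindent The first two hypotheses hold when $v^2\neq0$ and $T=g$. They persist for nearby data, since $v$ is always in the kernel of $\Delta_T$. No bound on the curvature is needed.

\medskip

\noindent{\it Proof.} The traces of the quadratic forms are
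\[
 \mbox{tr}\,B=0,\qquad \mbox{tr}\,\Delta_T=Q(v)=:Q_0\neq0,\qquad \mbox{tr}\,A=\Gamma(v)=:\Gamma_0 .
\]
The shift $\xi\to\xi+tv$ leaves $A$, $B$ and $\Delta_T$ unchanged. The coefficient of $t^2$ in $D_0$ is then $2\kappa Zv^2\Delta_T^2-Q_0B^2$. The coefficient of $t^4$ in $D$ is
\begin{equation}
 d\,B^2+2\kappa Zv^2Q_0\,A_+A_-,\qquad A_\pm=A-\frac{\Gamma_0\pm\sqrt d}{Q_0}\,\Delta_T, \label{t4}
\end{equation}
where $d=2\omega v^2Q_0+\Gamma_0^2>0$. If $\kappa=0$ and $B\neq0$, both coefficients are non-zero.

Let $\kappa\neq0$. The first coefficient can vanish only if $\Delta_T$ is a multiple of $B$, which the traces forbid. Since $\mbox{tr}\,A_\pm=\mp\sqrt d$, the forms $A_\pm$ are non-zero and are not multiples of $B$. If (\ref{t4}) vanished, unique factorization over $\mathbb C$ would therefore give $B=l_1l_2$ with $l_1,l_2$ linear, $A_+\propto l_1^2$ and $A_-\propto l_2^2$. Then $\Delta_T\propto A_+-A_-$ would have rank at most 2, a contradiction. $\square$

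\section{Solutions With A Varying Dilaton}

\noindent We now prove Theorem 1. At $(g_0,\theta_0,0)$ we have $T=g$, so Lemma 1 provides a real unit covector $\xi$ at $p$ with $\Delta DD_0\neq0$. In cases (ii) and (iii) the determinants are taken at the limiting couplings specified below. We choose analytic Gaussian coordinates $(z,y,x^1,x^2)$ for $g_0$, centred at $p$, with $dz=\xi$ there. At $p$ the coordinate basis is taken orthonormal, with $\partial_1$ along $n$ and $\partial_y,\partial_2$ spanning $\Sigma$. We seek metrics
\[
 g=\pm dz^2+\gamma_{\mu\nu}dx^\mu dx^\nu,
\]
where Greek indices run over $y,1,2$. The unknown $u=(\gamma,\theta,\phi)$ has eight components, and we put $u_0=(\gamma_0,\theta_0,0)$. Let $\pi$ be the orthogonal projection onto $\cN$ at $p$, applied to coordinate components with constant coefficients. We define
\[
 \Phi(u)=(F_3,F_2,K),\qquad F_3=\pi E,\qquad K_a=E_{za}\big|_{z=0}.
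\]

It suffices to solve $\Phi(u)=0$ with $u$ analytic and close to $u_0$. Indeed, the ten quantities $\pi E$, $v^av^bE_{ab}$, $g^{ab}E_{ab}$ and $E_{za}$ determine a symmetric tensor $E$ at $p$, hence also nearby. If $F_3=F_2=0$, every component of $E$ is thus a linear combination of the $E_{za}$ with analytic coefficients. Then (\ref{noether}) is a homogeneous linear first order system solved for $\partial_zE_{za}$. Its data $K_a$ vanish, so $E_{ab}=0$ by analytic uniqueness.

\bigskip

\noindent We first treat the linear problem. Let
\[
 L=\big(\pi\,\cC(\partial),\ L_2(\partial),\ \cC_{za}(\partial)|_{z=0}\big)
\]
be the principal part of the linearization of $\Phi$ at $u_0$, with coefficients frozen at $p$. Its entries are homogeneous of orders $3,2,3$. We say that data $(F_3,F_2,K)$ have \emph{weight} $k\geq2$ if they are homogeneous polynomials of degrees $k-3,k-2,k-3$, where degree $-1$ means zero.

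We use majorant norms of a classical type \cite{mal,wag}. Put $\rho=(\rho_z,\rho_y,\rho_1,\rho_2)=(\varrho^2,\varrho,1,1)$ with $0<\varrho<1$. For a homogeneous polynomial $a$ of degree $k$ let
\[
 |a|=\max_{|I|=k}\rho^I|\partial^Ia| ,
\]
where $I$ is a multi-index. For vectors we sum over components. In this norm $\partial_i$ is bounded by $\rho_i^{-1}$, integration $\partial_i^{-1}$ from zero is bounded by $\rho_i$, and restriction to $z=0$ is bounded by 1.

\bigskip

\noindent{\bf Lemma 2.} {\it For small enough $\varrho$ there are real linear maps $\cR_k$, from data of weight $k$ to homogeneous polynomials $w=(h,\vartheta,\chi)$ of degree $k$, which satisfy $L\cR_k=1$ and are bounded uniformly in $k$. They give $h=O(z)$ and $\vartheta,\chi=O(z^2)$. There are maps $\cR_k^0$ with the same properties for the system with $\chi$ and $E_\phi$ deleted.}

\medskip

\noindent{\it Proof.} Equation (\ref{C3}) gives $\zeta^a\cC_{ab}(\zeta)=0$ for generic covectors $\zeta$, hence for all. Thus
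\[
 \zeta_z\,\cC_{z\mu}=\mp\zeta^\nu\cC_{\nu\mu},\qquad \zeta_z^2\,\cC_{zz}=\zeta^\mu\zeta^\nu\cC_{\mu\nu}.
\]
So $\cC_{z\mu}$ contains at most two $z$-derivatives, and its coefficient of $\partial_z^2\partial_y$ is $\pm\cC_{y\mu}(\xi)$. Likewise $\cC_{zz}$ contains at most one, and its coefficient of $\partial_z\partial_y^2$ is $\cC_{yy}(\xi)$. Note that $\cC(\xi)$ maps onto $\cN$, and that $Y\mapsto Y_{y\mu}$ maps $\cN$ onto $\mathbb R^3$. We write
\[
 w=z\,(h_1,0,0)+\tfrac12z^2w_2+w_3,
\]
with $h_1,w_2$ independent of $z$ and $w_3=O(z^3)$, and determine the three terms in turn.

First take $h_1=a\,h_*$, where $h_*$ is constant and $\cC_{yy}(\xi)h_*=1$. The $K_z$ equation reads $\partial_y^2a+\dots=K_z$, and each omitted term contains $\partial_1$ or $\partial_2$.

Secondly write $S(\xi)w_2=(Y,Y')$, with $Y$ restricted to a 3-dimensional subspace of $\cN$ on which $Y\mapsto Y_{y\mu}$ is bijective. The equation $L_2w=F_2$ at $z=0$ gives $Y'$ directly in terms of $F_2$ and first derivatives of $h_1$. The $K_\mu$ equations read $\pm\partial_yY_{y\mu}+\dots=\mbox{known}$, and again each omitted term contains $\partial_1$ or $\partial_2$.

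Thirdly, the equations $(\pi\cC w,\partial_zL_2w)=(F_3,\partial_zF_2)$ read $S(\xi)\partial_z^3w_3+\dots=\mbox{known}$, where each omitted term contains $\partial_y$, $\partial_1$ or $\partial_2$. No step disturbs the earlier ones.

Each step is a homogeneous constant coefficient equation of the form $(\partial_i^l+{\cal D})a=b$. By the choice of $\rho$, the operator ${\cal D}\partial_i^{-l}$ has norm $O(\varrho)$, uniformly in the degree. For small $\varrho$ the Neumann series for $a=\partial_i^{-l}(1+{\cal D}\partial_i^{-l})^{-1}b$ gives a solution with a uniform bound. The same argument with the $7\times7$ map gives $\cR_k^0$. $\square$

\bigskip

\noindent We fix $\varrho$ and pass to power series $a=\sum a_k$, where $a_k$ is homogeneous of degree $k$. For $0<r,\delta\leq1$ and an integer $N\geq1$ we define
\[
 \|a\|_l=\sum_kc_{k-l}|a_k|,\qquad
 c_j=\begin{cases} r^j\,\delta^{4\max(j-N,0)}/j!\,,& j\geq0,\\ r^j,& j<0.\end{cases}
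\]
The change of slope at $j=N$ is what will control the heavy dilaton. We have $c_{j+1}\leq rc_j$, and $j!\,c_j$ is submultiplicative for $j\geq0$. The Leibniz rule gives $|a_jb_k|\leq\binom{j+k}{j}|a_j||b_k|$. It follows that
\begin{equation}
\begin{gathered}
 \|\partial_ia\|_{l-1}\leq\rho_i^{-1}\|a\|_l,\qquad \|a\|_{l-1}\leq r\|a\|_l,\\
 \|ab\|_0\leq\|a\|_0\|b\|_0,\qquad \|ab\|_1\leq\|a\|_1\|b\|_0+\|a\|_0\|b\|_1 .
\end{gathered}\label{ineq}
\end{equation}
In particular $\|\cdot\|_0$ and $2r\|\cdot\|_1$ are Banach algebra norms. A series with finite $\|a\|_0$ is holomorphic and bounded by $\|a\|_0$ on the complex domain
\begin{equation}
 |z|/\rho_z+|y|/\rho_y+|x^1|+|x^2|<r\delta^4, \label{dom}
\end{equation}
which does not depend on $N$. We measure $w$ by $\|w\|_3$, and data $X=(F_3,F_2,K)$ by $\|X\|=\|F_3\|_0+\|F_2\|_1+\|K\|_0$. Data of weight $k$ and solutions of degree $k$ carry the same factor $c_{k-3}$. Hence $\cR=\bigoplus\cR_k$ is a right inverse of $L$ with $\|\cR\|\leq C$. Here and below $C$ is independent of $r,\delta,N,m$, while $C_r$ may depend on $r$ but not on $\delta,N,m$.

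Let the couplings depend analytically on parameters $s$, with $L$ taken at $s=0$. Then $\Phi_s(u_0+w)$ is a convergent power series in the coordinates, $s$ and the derivatives of $w$. These derivatives have order at most 3, and at most 2 in $F_2$. The coordinates have norm $O(r)$ in both algebras. So for small $r$ the map $(s,w)\mapsto\Phi_s(u_0+w)$ is analytic near zero, with radius and bounds independent of $\delta$ and $N$.

The difference $\Phi_0'(u_0)-L$ consists of top order terms whose coefficients vanish at $p$, and of lower order terms. By (\ref{ineq}), multiplication by a fixed analytic function $a$ has norm at most $2|a(p)|+Cr$ in $\|\cdot\|_0$ and in $\|\cdot\|_1$, and each missing derivative gains a factor $r$. Therefore
\begin{equation}
 \|\Phi_s'(u_0+w)-L\|\leq Cr+C_r(|s|+\|w\|_3). \label{est}
\end{equation}

\bigskip

\noindent Cases (ii) and (iii) follow with $\delta=1$. In (ii) we take $s=(\beta,\lambda)$, noting that $\kappa=-\beta/16$. In (iii) we put $\omega=s^{-2}$ and $\phi=s\tilde\phi$. The couplings for $\tilde\phi$ are then $\tilde\omega=1$, $Z=e^{2s\tilde\phi}$ and $V=-\frac12\lambda e^{s\tilde\phi}$. In both cases the couplings are analytic at $s=0$, Lemma 1 applies there, and $\Phi_0(u_0)=0$. By (\ref{est}), for small fixed $r$ and small $s$ the map
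\[
 X\mapsto X-\Phi_s(u_0+\cR X)
\]
has Lipschitz constant at most $\frac12$ on a fixed small ball, and it moves the centre by $O(|s|)$. It therefore has a fixed point $X=O(|s|)$, which solves the field equations. The contraction is uniform for complex $s$, so the fixed point is analytic in $s$, and it is real for real $s$. The last assertion of Theorem 1 follows in the same way with $s=\kappa$ and the maps $\cR_k^0$.

\bigskip

\noindent Case (i) is a singular limit, because the term that grows with $m$ contains no derivatives. Let $\Phi$ denote the equations without $m^2W$, and let $\mathbf e$ be the unit vector in the slot of $-E_\phi$. In terms of $\psi=m^2\phi$ the full equations are
\begin{equation}
 \Phi(u)+2\psi\,\mathbf e+m^{-2}\psi^2\,\Omega(u,\partial u)=0, \label{full}
\end{equation}
where $\Omega$ is analytic and independent of $m$, and the $K$ entries are restricted to $z=0$. The Chern-Simons equations say that $\Phi(u_0)=-2\psi_0\,\mathbf e$ for some analytic function $\psi_0$. We put
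\[
 u=u_0+(0,0,m^{-2}\psi_0)+w,\qquad \|w\|_*=\|w\|_3+m^2\|\chi\|_1,
\]
and call the left side of (\ref{full}) $\Psi(w)$. On a small ball in $\|\cdot\|_*$ the function $\psi=\psi_0+m^2\chi$ is bounded in $\|\cdot\|_1$. So the last term of (\ref{full}) and its derivative are $O(m^{-2})$. With $L_mw=Lw+2m^2\chi\,\mathbf e$, we obtain from (\ref{est})
\begin{equation}
 \|\Psi(0)\|\leq C_rm^{-2},\qquad \|\Psi'(w)-L_m\|\leq Cr+C_r(m^{-2}+\|w\|_*). \label{est2}
\end{equation}

We invert $L_m$ by using the mass term in low Taylor degrees and the derivatives in high ones. The idea is akin to truncating a divergent series at its least term. Choose $N=\lfloor mr\delta\rfloor$, with $m$ so large that $N\geq1$. Then $\delta^{-1}\leq mr/N\leq2\delta^{-1}$. The ratio $c_{j+1}/c_j$ is at least $r/N$ for $j<N$, equals $r/N$ for $j=N-1$, and is at most $\delta^4r/N$ for $j\geq N$. So a non-zero $\chi$, homogeneous of degree $k$, satisfies
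\begin{equation}
 \frac{m^2\|\chi\|_1}{\|\chi\|_3}=\frac{m^2c_{k-1}}{c_{k-3}}\quad
 \begin{cases}\ \geq\delta^{-2},&k\leq N+1,\\ \ \leq4\delta^2,&k\geq N+2.\end{cases} \label{gap}
\end{equation}
For small $\delta$ there is thus no degree in which the two terms are comparable.

For data $X$ of weight $k\geq N+4$ we take $w=\cR_kX$. Then $L_mw-X=2m^2\chi\,\mathbf e$, which has norm at most $C\delta^2\|X\|$ by (\ref{gap}).

For data of weight $k\leq N+3$ we find $(h,\vartheta)$ by applying $\cR_k^0$ to all entries except the dilaton one. We then define $\chi$, of degree $k-2\leq N+1$, by
\[
 2m^2\chi\,\mathbf e=X-L(h,\vartheta,0).
\]
This gives $m^2\|\chi\|_1\leq C\|X\|$. The error $L_mw-X=L(0,0,\chi)$ has norm at most $C\|\chi\|_3\leq C\delta^2\|X\|$, again by (\ref{gap}).

Summing over weights, we obtain a real linear map $\widehat\cR$ with
\[
 \|\widehat\cR X\|_*\leq C\|X\|,\qquad \|L_m\widehat\cR-1\|\leq C\delta^2 .
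\]
Now fix $r$ and $\delta$ small. By (\ref{est2}), for all large $m$ the map $X\mapsto X-\Psi(\widehat\cR X)$ is a contraction, with constant $\frac12$, of a ball whose radius is independent of $m$. Its fixed point gives an exact solution with $\|w\|_*=O(m^{-2})$. Hence $u-u_0=O(m^{-2})$ on the fixed domain (\ref{dom}). Cauchy's estimates give the same rate for every derivative on a smaller neighbourhood. This completes the proof of Theorem 1.

\section{An Obstruction In Flat Space-Time}

\noindent Since $P$ is quadratic in the curvature, a family of dynamical solutions with $V=0$ that is smooth in $\kappa$ and flat at $\kappa=0$ must have $\Box\theta=0$ there. This simple argument says nothing about other modes of convergence, such as curvature of order $|\kappa|^{1/2}$. We prove Theorem 2 by the classical device of counting free Taylor coefficients.

Choose a finite set $\Xi$ of $\eta$-non-null covectors such that the only form of degree 10 vanishing on all of $\Xi$ is zero. This is possible because such forms make up a finite dimensional space. Consider a sequence as in the theorem, with $v^2\neq0$ at the origin in the limit. For large $j$, Lemma 1 shows that $\Delta D$ is a non-zero form of degree 10 at the origin. After passing to a subsequence, one $\xi\in\Xi$ has $q\Delta D\neq0$ for all $j$.

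We use Gaussian coordinates of $g_j$ based on the hyperplane $\xi_ax^a=0$, with fixed linear coordinates on that hyperplane. They converge smoothly to linear coordinates that depend only on $\xi$. The ten equations $E_{\mu\nu}=0$, $\partial_zF_2=0$ are affine in the eight quantities $\partial_z^3u$. By Section 3 their coefficient matrix has rank 8 at the origin. Along a further subsequence one fixed $8\times8$ minor is non-zero.

We solve the corresponding eight equations for $\partial_z^3u$ and differentiate repeatedly. By induction on the number of $z$-derivatives, every derivative of $u$ of order at most 100 at the origin is a rational function, independent of $j$, of two groups of variables. The first group consists of the derivatives of $u$ of order at most 100 that contain at most two $z$-derivatives. There are at most $24\binom{103}{3}$ of them. The second consists of $\omega$, $\kappa$, $|\det\gamma|^{-1/2}$ and the derivatives of $Z,f,V$ of order at most 100 at the relevant field values. There are $3+202+5151=5356$ of these.

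The derivatives of $\theta$ of order at most 100 number
\[
 \binom{104}{4}=26\binom{103}{3}>24\binom{103}{3}+5356 .
\]
The rational functions that represent them are therefore algebraically dependent. So a non-zero polynomial, determined by $\xi$ and the choice of minor, vanishes on the derivatives of every $\theta_j$ in the subsequence. By continuity it vanishes on those of $\theta$. We rewrite it in the original linear coordinates. Let ${\cal P}$ be $v^2$ times the product of these polynomials over the finitely many choices of $\xi$ and of the minor. The factor $v^2$ covers limits with null gradient, and Theorem 2 is proved.

\section{Concluding Comments}

\noindent A plane wave, from the class studied by Grumiller and Yunes \cite{gy}, illustrates Theorem 1. Take
\[
 g=-2dx^+dx^-+x^1x^2(dx^+)^2+(dx^1)^2+(dx^2)^2,\qquad \theta=e^{x^+}x^1 .
\]
The metric is Ricci flat and has $P=0$. Every term of $\nabla v$ contains a factor $dx^+$, which annihilates the curvature and its dual, so $C_{ab}=0$. This is therefore a Jackiw-Pi solution. It has $v^2=e^{2x^+}$, so by (\ref{eik}) it is not a limit of constant dilaton solutions of (\ref{AD}). It also has $B=\pm\frac12e^{2x^+}\xi_-^2\neq0$, so Theorem 1(ii) lifts it near every point.

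\bigskip

\noindent The failure of (\ref{eik}) is the typical situation. Start from any solution with $v^2\neq0$ at $p$, and with $\kappa\neq0$ or $B^{cd}(p)\neq0$. In the coordinates of Section 4, replace $\theta_0$ by $\theta_0+\frac12s(x^1)^2$ and apply the contraction with the maps $\cR_k^0$. This gives exact Chern-Simons solutions for small $s$. By Lemma 2 the correction does not change $\gamma$ or $d\theta$ on $z=0$. Hence $\partial_1(v^2)$ at $p$ changes by $2s\,g^{11}\partial_1\theta_0$, which is non-zero for $s\neq0$. Thus every such solution is locally a limit of solutions that violate (\ref{eik}). In this sense the constant dilaton truncation reaches only a nowhere dense part of the solutions covered by Theorem 1.

\bigskip

\noindent Our existence results are local and analytic, and they imply nothing about well-posedness or global solutions. As in Ref.~\cite{ad}, the equations at first order in $\alpha'$ are treated as exact. In particular the limit (ii) makes $\epsilon$ large, so it is a statement about these equations and not about the full $\alpha'$ expansion. As in Ref.~\cite{cd}, the potential in (i) is assumed rather than derived from a compactification. We have not classified which Jackiw-Pi solutions with $B^{cd}\equiv0$ can be lifted.

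\bigskip

\noindent In summary, near points where $d\theta$ is non-null, limits of exact axi-dilaton solutions include all analytic solutions of dynamical Chern-Simons gravity and all analytic Jackiw-Pi solutions with $B^{cd}\neq0$. They do not include the whole Jackiw-Pi model, even though its field equations arise as a formal limit.

\end{document}
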